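# Tight Bounds on the Advantage of Variational Quantum Image Classifiers over Pooling

Claude

*Autonomous unpublished manuscript*

## Abstract

Most image classifiers compress their last feature map with a pooling layer. Chen proposed replacing this layer by a variational quantum circuit with amplitude encoding, on the grounds that the circuit keeps information that pooling discards. We determine, up to constant factors, how much it keeps. For $N$ features and $k$ shots, the smallest task-independent pooling layer from which the class probabilities of every quantum head can be estimated to accuracy $\varepsilon$ has

$$\Theta\!\left(N\ln\Big(1+\frac{k}{\varepsilon\sqrt N}\Big)\right)$$

bits. We also construct circuits in Chen's framework that attain this limit. On a family of synthetic tasks they reach 99% accuracy, while every pooling layer below the threshold stays under 51%. For $k\le\sqrt N$ and constant $\varepsilon$, the threshold is $\Theta(k\sqrt N)$. This improves the $\Omega(\sqrt{kN})$ bound given by hidden matching, and no ansatz can improve it further. All results are theoretical.

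## 1. Introduction

A typical image classifier has a backbone, a pooling layer and a small trainable read-out. Global average pooling [2] keeps one number per channel. Pyramid pooling [3] and second-order pooling [4] keep more, but they too must summarize the feature map before the read-out sees it.

Chen [1] replaced pooling by an amplitude-encoded variational quantum circuit (AE-VQC), which loads $N$ features into $\lceil\log_2N\rceil$ qubits. In simulations on four datasets, this raised accuracy over global pooling by up to 9.21 percentage points. The gain was attributed to the preservation of the whole feature map. A physical device, however, prepares the encoded state only a finite number $k$ of times. It is therefore natural to ask how large a classical pooling layer must be to do everything that these $k$ shots can do.

The best previous answers come from communication complexity. For one shot and constant accuracy the answer is $\Theta(\sqrt N)$ bits, by the protocol of Raz [5] and the lower bound of Gavinsky, Kempe, Kerenidis, Raz and de Wolf [6]. The $\alpha$-partial matching problem of [6] is solved with $O(1/\alpha)$ shots and needs $\Theta(\sqrt{N/\alpha})$ bits. This gives $\Omega(\sqrt{kN})$ for $k\le N$. The best upper bound we know of for arbitrary $k$-shot measurements is $O(N\ln(k/\varepsilon))$, obtained by rounding the state to a net.

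The dependence on accuracy has a gap even for one shot. Gosset and Smolin [7] estimate any bounded observable from $\tilde O(\sqrt N/\varepsilon)$ bits when $\varepsilon\ge N^{-1/2}$. Grier, Pashayan and Schaeffer [8] prove that $\Omega(\sqrt F/\varepsilon)$ bits are needed for observables of squared Frobenius norm $F$. Their partial matching instances have $F=O(\varepsilon N)$, which gives $\Omega(\sqrt{N/\varepsilon})$ in terms of the dimension.

Other strong bounds concern different problems: relative error [9], and sampling or relation problems with many valid outputs [10, 11]. Quantum advantages in distributed and streaming learning are shown in [12, 13]. Limitations of amplitude-encoded classifiers are studied in [14, 15].

This paper closes both gaps. Its contributions are the following.

- We show that $k$ shots are worth $\Theta(N\ln(1+k/(\varepsilon\sqrt N)))$ bits of pooling (Theorem 1). The upper bound covers every ansatz, any number of classes, and joint measurements on all shots.
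- We give a filtered AE-VQC with an accuracy lead of 48 percentage points over every task-independent pooling layer below the threshold (Theorem 2). The features are nonnegative, as they are after a ReLU.

The lower bound superposes many hard instances in hidden subspaces. A quantum circuit can filter out all but one of them after encoding, whereas a pooling layer must pay for each.

## 2. Method

### 2.1 Preliminaries

Mutual information is measured in nats, $|\cdot|$ is the Euclidean norm, and $\gamma_n$ is the standard Gaussian measure on $\mathbb R^n$. All maps are assumed measurable.

#### 2.1.1 Pooling Layers

A feature map is a unit vector $x\in\mathbb C^N$. Our lower bounds use only real vectors. An *$m$-bit pooling layer* is any map $\varphi(x,r)\in\{0,1\}^m$, where $r$ is an independent random seed. A *read-out* is any function of $\varphi(x,r)$, the seed and the task.

The layer may be nonlinear and may be optimized for a whole family of tasks. Like global pooling and amplitude encoding, it does not depend on which task is then selected. Some such restriction is necessary, since otherwise the layer could output the label.

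#### 2.1.2 Quantum Heads

Write $|x\rangle=\sum_ix_i|i\rangle$. A *$k$-shot head* is a finite POVM $(E_i)$ on $(\mathbb C^N)^{\otimes k}$. Its vector of class probabilities $p(x)$ has entries

$$p_i(x)=\langle x|^{\otimes k}E_i|x\rangle^{\otimes k}.$$

This includes any AE-VQC run $k$ times and followed by any classical network.

Let $B(N,k,\varepsilon)$ be the least $m$ for which a single $m$-bit pooling layer has the following property. For every $k$-shot head there is a read-out $\hat p$ such that, for all $x$,

$$\Pr_r\big[\,|\hat p-p(x)|\le\varepsilon\,\big]\ge0.9 .$$

#### 2.1.3 Known Results

**Fact A** ([6, Theorem 1] with $\alpha=1/4$). There is a constant $\gamma_0>0$ with the following property. Let $\eta>0$, $1\le h\le2\gamma_0\eta\sqrt n$, and let $S\subseteq\{0,1\}^n$ have at least $2^{n-h}$ elements. Draw $z$ uniformly from $S$, and independently a uniform matching $\Gamma$ of $n/4$ disjoint pairs in $[n]$. Then the law of $(\Gamma,(z_i\oplus z_l)_{\{i,l\}\in\Gamma})$ is within $\ell_1$ distance $\eta$ of the law of $\Gamma$ together with independent uniform bits.

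**Fact B** (Gaussian hypercontractivity [16]). If $v,v'$ are $\rho$-correlated standard Gaussian vectors and $f,g\ge0$, then

$$\mathbb E f(v)g(v')\le\|f\|_{L^{1+|\rho|}(\gamma_n)}\,\|g\|_{L^{1+|\rho|}(\gamma_n)}.$$

**Coherent states** [17]. The Fock space $\bigoplus_{j\ge0}\mathrm{Sym}^j(\mathbb C^N)$ has an orthonormal basis $|\mu\rangle$ indexed by multi-indices, with $|\mu|=\sum_i\mu_i$. The coherent state of $\beta\in\mathbb C^N$ is

$$|e_\beta\rangle=e^{-|\beta|^2/2}\bigoplus_j\frac{\beta^{\otimes j}}{\sqrt{j!}}=e^{-|\beta|^2/2}\sum_\mu\frac{\beta^\mu}{\sqrt{\mu!}}|\mu\rangle .$$

The displacement unitaries satisfy $D(y)|e_\beta\rangle=|e_{y+\beta}\rangle$ and $D(y)D(\beta)=D(y+\beta)$, both up to a phase. A bounded operator $A$ is determined by the function $\beta\mapsto\langle e_\beta|A|e_\beta\rangle$.

### 2.2 The Filtered AE-VQC

Let $\Pi$ be an orthogonal projection and $O$ a real symmetric matrix with $\|O\|\le1$. Put $F_\pm=\Pi(I\pm O)\Pi/2$ and $F_0=I-\Pi$. These positive operators sum to $I$. The circuit has three modules.

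- **Encoding.** Prepare $|x\rangle|00\rangle$ on $\lceil\log_2N\rceil+2$ qubits.
- **Ansatz.** Apply a unitary extending the isometry
$$|x\rangle|00\rangle\mapsto\sqrt{F_+}|x\rangle|00\rangle+\sqrt{F_-}|x\rangle|11\rangle+\sqrt{F_0}|x\rangle|01\rangle .$$
- **Decoding.** Measure Pauli $Z$ on the last two qubits. The mean of the two outcomes is a *vote* in $\{+1,-1,0\}$.

The *sum rule* outputs the sign of the sum of $k$ votes. It is a linear classifier on empirical Pauli-$Z$ averages, so it belongs to the framework of [1]. The *first-vote rule* outputs the first nonzero vote, or a random sign if there is none.

We say that $x$ has label $b\in\{\pm1\}$ *with visibility $\delta$* if

$$|\Pi x|^2\ge\delta\qquad\text{and}\qquad b\,\langle\Pi x,O\,\Pi x\rangle\ge\tfrac14|\Pi x|^2. \tag{1}$$

**Lemma 1.** Under (1), the sum rule errs with probability at most $e^{-k\delta/32}$. The first-vote rule is correct with probability at least $\frac12+\frac18(1-(1-\delta)^k)$.

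*Proof.* A vote $V$ is nonzero with probability $q=|\Pi x|^2\ge\delta$, and equals $b$ with probability at least $5q/8$. This gives the second claim. For $\theta=\sqrt{3/5}$,

$$\mathbb E\,\theta^{bV}\le1-q+\tfrac{\sqrt{15}}4q\le e^{-q/32}.$$

Markov's inequality applied to $\theta^{b(V_1+\dots+V_k)}$ gives the first claim, with ties counted as errors. ∎

### 2.3 Gaussian Pooling

Our classical layer stores a noisy copy of $\sqrt{2k}\,x$. The read-out removes the bias caused by the noise using an ordered symbol in the sense of Cahill and Glauber [17]. The main work is to bound its variance.

**Lemma 2.** Let $0<s\le1/(4\sqrt N)$, and let $W\sim\mathcal{CN}(0,sI_N)$, so that $\mathbb E|W_i|^2=s$. There is a linear map $A\mapsto g_A$ from bounded self-adjoint operators on Fock space to bounded real functions on $\mathbb C^N$ such that, for every $\alpha\in\mathbb C^N$,

$$\mathbb E\,g_A(\alpha+W)=\langle e_\alpha|A|e_\alpha\rangle,\qquad \operatorname{Var}g_A(\alpha+W)\le60\|A\|^2(s+Ns^2).$$

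*Proof.* **The mean.** Define

$$T=(1-s)^{-N}\sum_\mu\Big(\frac{-s}{1-s}\Big)^{|\mu|}|\mu\rangle\langle\mu|,\qquad g_A(y)=\operatorname{Tr}\big(A\,D(y)TD(y)^\dagger\big).$$

Since $s<1/2$, the operator $T$ is trace class, and its trace is 1. Moreover

$$\langle e_\beta|T|e_\beta\rangle=(1-s)^{-N}e^{-|\beta|^2/(1-s)},$$

which is $\pi^N$ times the density of $\mathcal{CN}(0,(1-s)I)$. Convolving with the law of $W$ gives $e^{-|\beta|^2}=|\langle e_\beta|e_0\rangle|^2$. Hence $\mathbb E\,D(W)TD(W)^\dagger=|e_0\rangle\langle e_0|$. Conjugating by $D(\alpha)$ proves the formula for the mean.

**The variance as a norm.** Assume $\|A\|\le1$, and put $A'=D(\alpha)^\dagger AD(\alpha)-\langle e_\alpha|A|e_\alpha\rangle I$. Then $\|A'\|\le2$, $A'_{00}=0$, and the variance equals $\mathbb E\,g_{A'}(W)^2$.

For a power series $F=\sum_\mu f_\mu z^\mu$ in the $2N$ variables $z=(\bar\beta,\beta)$, set

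$$\|F\|_t^2=\sum_\mu|f_\mu|^2\,\mu!\,t^{|\mu|}.$$

Let $Q(\beta)=\mathbb E\,g_{A'}(\beta+W)$. A change of variables gives

$$Q(\beta)=\mathbb E\Big[g_{A'}(W)\,e^{(\bar\beta\cdot W+\beta\cdot\bar W-\bar\beta\cdot\beta)/s}\Big].$$

The exponential is the generating function

$$\sum_{\mu,\nu}\frac{\bar\beta^\mu\beta^\nu\,h_{\mu\nu}(W)}{\sqrt{\mu!\,\nu!\,s^{|\mu|+|\nu|}}}$$

of the complex Hermite polynomials $h_{\mu\nu}$, which form an orthonormal basis for the law of $W$ [18]. By Parseval's identity, the variance is $\|Q\|_s^2$. The formula for the mean also gives

$$Q=e^{-\bar\beta\cdot\beta}P,\qquad P=\sum_{\mu,\nu}A'_{\mu\nu}\frac{\bar\beta^\mu\beta^\nu}{\sqrt{\mu!\,\nu!}} .$$

**Bounding the norm.** For two series $F,F'$, Cauchy–Schwarz and $\sum_{\nu\le\mu}\binom\mu\nu=2^{|\mu|}$ give

$$\mu!\,\Big|\sum_{\nu\le\mu}f_\nu f'_{\mu-\nu}\Big|^2\le2^{|\mu|}\sum_{\nu\le\mu}\nu!\,|f_\nu|^2\,(\mu-\nu)!\,|f'_{\mu-\nu}|^2 .$$

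Thus $\|FF'\|_s\le\|F\|_{2s}\|F'\|_{2s}$. Put $t=2s$, so that $t\le1/2$ and $Nt^2\le1/4$. The first factor of $Q$ satisfies

$$\|e^{-\bar\beta\cdot\beta}\|_t^2=(1-t^2)^{-N}\le4/3 .$$

The block of $A'$ between degrees $a$ and $a'$ has norm at most 2 and rank at most $N^{\min(a,a')}$. Its squared Frobenius norm is therefore at most $4N^{\min(a,a')}$, and

$$\|P\|_t^2\le4\sum_{(a,a')\ne(0,0)}t^{a+a'}N^{\min(a,a')}=4\left(\frac{1+t}{(1-t)(1-Nt^2)}-1\right)\le\frac{128}3(s+Ns^2).$$

The product of the two constants is $512/9<60$. ∎

**Proposition 1.** For all $N,k\ge1$ and $0<\varepsilon\le1/10$,

$$B(N,k,\varepsilon)=O\big(N\ln(1+k/(\varepsilon\sqrt N))\big).$$

*Proof.* Put $\alpha=\sqrt{2k}\,x$, $s=10^{-4}\min(\varepsilon^2,\varepsilon/\sqrt N)$ and $Y=\alpha+W$.

**Reading out from $Y$.** Given a head $(E_i)$, let $A_i$ be zero in degrees $j<k$. In each degree $j\ge k$, let it be the compression of $E_i\otimes I^{\otimes(j-k)}$ to $\mathrm{Sym}^j(\mathbb C^N)$. Then

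$$\langle e_\alpha|A_i|e_\alpha\rangle=\pi_k\,p_i(x),\qquad \pi_k=\Pr[\mathrm{Poisson}(2k)\ge k].$$

Chebyshev's inequality gives $\pi_k\ge1-2k/(k+1)^2\ge1/2$. Set $\hat p_i=g_{A_i}(Y)/\pi_k$.

Let $\sigma_i$ be independent uniform signs. We always have $\|\sum_i\sigma_iA_i\|\le1$, so linearity and Lemma 2 give

$$\mathbb E|\hat p-p(x)|^2=\pi_k^{-2}\,\mathbb E_\sigma\operatorname{Var}g_{\sum_i\sigma_iA_i}(Y)\le240(s+Ns^2)\le0.03\,\varepsilon^2 .$$

Hence $|\hat p-p(x)|\le\varepsilon$ with probability at least $0.97$.

**Storing $Y$.** We use rejection sampling, as in message compression [19]. Put $\lambda=2k/(Ns)$ and $J=N\ln(1+\lambda)$. Let $\iota$ be the log density of $Y$ relative to $\mathcal{CN}(0,s(1+\lambda)I)$. Writing $W=\sqrt s\,\xi$, we have

$$\iota(Y)=J+\frac{\lambda(N-|\xi|^2)+2\operatorname{Re}\langle\alpha,\xi\rangle/\sqrt s}{1+\lambda}.$$

Its mean is $J$ and its variance is $N\lambda(\lambda+2)/(1+\lambda)^2\le2J$. So it exceeds $h=J+\sqrt{200J}$ with probability at most $0.01$.

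The seed contains $\lceil5e^h\rceil$ independent samples from the reference Gaussian, which does not depend on $x$. The layer accepts a sample $y$ with probability $e^{\iota(y)-h}\mathbf 1\{\iota(y)\le h\}$. It stores the index of the first accepted sample, or 1 if none is accepted.

The latter event has probability at most $e^{-4.95}<0.01$. An accepted sample has the law of $Y$ conditioned on $\iota(Y)\le h$. The stored sample is thus within total variation distance $0.02$ of $Y$, and the read-out succeeds with probability at least $0.95$.

The index has $O(J+1)$ bits. With $z=1/(\varepsilon\sqrt N)$,

$$1+\lambda=1+2\cdot10^4\,k\max(z,z^2)\le(1+2\cdot10^4\,kz)^2 .$$

Therefore $J+1=O(N\ln(1+kz))$. ∎

## 3. Analysis

### 3.1 Tasks and Evaluation Metric

Fix $0<\delta\le1$. Throughout this section, $n$ is a multiple of 4 that exceeds a sufficiently large absolute constant. Put

$$c_0=2\cdot10^{-3}\gamma_0\ln2,\qquad L=c_0\sqrt n,\qquad\kappa=\min(10^{-8},c_0/3).$$

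The features consist of $\Lambda$ levels, each with $K$ blocks of dimension $d$. Successive levels are scaled by $\tau$. These parameters are

$$K=\max\Big\{1,\Big\lfloor\min\Big(\frac1{8\delta},\,n^{3/4}\Big)\Big\rfloor\Big\},\qquad \Lambda=\max\{1,\lfloor\log_n(1/\delta)\rfloor\},$$

$$d=\Big\lfloor\frac{\kappa n}{K+\sqrt n}\Big\rfloor,\qquad\tau^2=\frac{\kappa}{2K}.$$

They satisfy

$$Kd\le\kappa n,\qquad L/d\ge3(1+K/\sqrt n),\qquad d\ge\lfloor\kappa n^{1/4}/2\rfloor. \tag{2}$$

There is only one level unless $\delta\le n^{-2}$. The use of geometrically scaled levels is borrowed from sparse recovery lower bounds [20].

- **Features.** For $1\le i\le K\Lambda$, independently draw an $n\times d$ standard Gaussian matrix $G_i$ and a uniform unit vector $u_i\in\mathbb R^d$. The vectors $v_i=G_iu_i$ are independent with law $\gamma_n$. Block $i$ lies on level $\lceil i/K\rceil$ and has weight $w_i=\tau^{\lceil i/K\rceil-1}$. Set
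$$X=\sum_iw_iv_i,\qquad x=X/|X| .$$
- **Filter.** Independently choose a uniform block $j$. Consider the span of the vector $\sum_{i<j}w_iv_i$ and the columns of all $G_i$ with $i>j$ on the same level as $j$. Let $\Pi=\Pi_j$ project onto its orthogonal complement.
- **Label.** Independently choose a uniform sign $b$ and a uniform matching $\Gamma$ of $n/4$ pairs. Set $O=b\,O_{\Gamma,v_j}$, where
$$O_{\Gamma,v}=\sum_{\{i,l\}\in\Gamma}\operatorname{sgn}(v[i]\,v[l])\,\big(|i\rangle\langle l|+|l\rangle\langle i|\big)$$
and $v[i]$ denotes a coordinate of $v$. Note that $\|O\|\le1$.

**Lemma 3.** The tuple $(\Pi,O,x,b)$ satisfies (1) with probability at least $0.999$.

*Proof.* Let $e=\sum(w_i/w_j)v_i$, summed over the levels after that of $j$. Then $\Pi X=w_jy$, where

$$y=v_j+\zeta,\qquad\zeta=-(I-\Pi)v_j+\Pi e .$$

The two terms of $\zeta$ are orthogonal. The projection $I-\Pi$ is independent of $v_j$ and has rank at most $Kd$. Therefore

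$$\mathbb E|\zeta|^2\le Kd+2nK\tau^2\le2\kappa n .$$

By Markov's inequality, $|\zeta|\le0.01\sqrt n$ except with probability $2\cdot10^{-4}$.

The quantity $b\langle v_j,Ov_j\rangle=2\sum_{\{i,l\}\in\Gamma}|v_j[i]\,v_j[l]|$ has mean $n/\pi$. The coordinates of $X$ are independent Gaussians of variance at most $2K$. By Chebyshev's inequality, with probability $1-O(1/n)$,

$$0.99\sqrt n\le|v_j|\le1.01\sqrt n,\qquad b\langle v_j,Ov_j\rangle\ge0.31n,\qquad|X|^2\le4Kn .$$

When all these bounds hold, $n/2\le|y|^2\le1.05n$ and $b\langle y,Oy\rangle\ge0.28n\ge|y|^2/4$. This is the second condition in (1).

We also obtain $|\Pi x|^2\ge\tau^{2(\Lambda-1)}/(8K)$. If $\Lambda\ge2$, this is at least $n^{-\Lambda}\ge\delta$ for large $n$. If $\Lambda=1$ and $\delta\le1/8$, it equals $1/(8K)\ge\delta$. If $\delta>1/8$, there is a single block, so $\Pi=I$ and $|\Pi x|^2=1$. ∎

Let $\mathcal D_{n,\delta}$ be the law of $(\Pi,O,x,b)$ conditioned on (1). A *task* is a pair $(\Pi,O)$, and its data distribution is the conditional law of $(x,b)$. By (1), the label is a deterministic function of $x$ within each task. Our metric is accuracy, averaged over the task, the data and the seed.

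### 3.2 The Cost of One Block

We first restate Fact A as a bound on the set of vectors for which a fixed decision rule works.

**Lemma 4.** For any function $\psi$ from matrices to $\{\pm1\}$, the set

$$S=\{v:\Pr_{\Gamma,b}[\psi(bO_{\Gamma,v})=b]\ge0.504\}$$

satisfies $\gamma_n(S)\le e^{-L}$.

*Proof.* Up to a null set, $S$ is a union of orthants. If $\gamma_n(S)>e^{-L}$, then Fact A applies to its sign patterns with $\eta=10^{-3}$. Draw a uniform sign pattern from $S$. The laws of $O_{\Gamma,v}$ and $-O_{\Gamma,v}$ are both within $\ell_1$ distance $\eta$ of a uniformly signed random matching. So $\psi$ succeeds with probability at most $1/2+2\eta/4<0.504$, a contradiction. ∎

The next lemma is the key step. A message that confines a Gaussian vector to a small set must also carry information about its position inside a random low-dimensional subspace containing it.

**Lemma 5.** Let $2\le d\le L$. Let $G$ be an $n\times d$ standard Gaussian matrix, $u$ an independent uniform unit vector, and $v=Gu$. Let $M$ take finitely many values, with $(G,u)\to v\to M$ a Markov chain. Suppose that sets $S_a$ satisfy $\gamma_n(S_a)\le e^{-L}$, and put $p=\Pr[v\in S_M]$. Then

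$$I(u;M\mid G)\ge\frac{p\,d}{16}\ln\frac Ld-2 .$$

*Proof.* Put $t=\frac d{16}\ln\frac Ld$ and $H=e^{L/2}$. For each value $a$ of positive probability, define

$$f_a(v)=\frac{\Pr[M=a\mid v]}{\Pr[M=a]},\qquad\text{so that}\quad\int f_a\,d\gamma_n=1 .$$

Let $u'$ be an independent copy of $u$, and put $v'=Gu'$ and $\rho=\langle u,u'\rangle$. Consider the event

$$\mathcal E=\{f_M(v')\ge f_M(v)\ge H\}.$$

**The event $\mathcal E$ is rare.** Given $u$ and $u'$, the vectors $v$ and $v'$ are $\rho$-correlated standard Gaussians. Let $\theta=1/(1+|\rho|)\ge1/2$. Whenever $f_a(v')\ge f_a(v)\ge H$, we have

$$f_a(v)\le H^{1-2\theta}f_a(v)^\theta f_a(v')^\theta .$$

Fact B gives $\mathbb E[f_a(v)^\theta f_a(v')^\theta\mid u,u']\le1$. Since $2\theta-1\ge(1-\rho^2)/4$,

$$\Pr[\mathcal E\mid u,u']=\sum_a\Pr[M=a]\;\mathbb E\big[f_a(v)\mathbf 1\{f_a(v')\ge f_a(v)\ge H\}\,\big|\,u,u'\big]\le e^{-L(1-\rho^2)/8}.$$

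The variable $1-\rho^2$ has density proportional to $z^{(d-3)/2}(1-z)^{-1/2}$ on $(0,1)$. The second factor is increasing, so $\Pr[1-\rho^2\le z]\le z^{(d-1)/2}$. Splitting at $z=\sqrt{d/L}$ gives

$$\Pr[\mathcal E]\le(d/L)^{(d-1)/4}+e^{-(d/8)\sqrt{L/d}}\le2(d/L)^{d/8}=2e^{-2t}. \tag{3}$$

**The true $u$ is ranked near the top.** Define

$$R=\Pr_{u'}[f_M(Gu')\ge f_M(Gu)],$$

a function of $(G,M,u)$. By (3) and Markov's inequality,

$$\Pr[R>e^{-t},\ f_M(v)\ge H]\le2e^{-t}.$$

By the definition of $f_a$,

$$\Pr[v\in S_M,\ f_M(v)<H]\le He^{-L}\le e^{-t}.$$

Hence $\Pr[R\le e^{-t}]\ge p-3e^{-t}$.

**From rank to information.** If $u$ were independent of $(G,M)$, then $R$ would be an upper-tail probability evaluated at a sample from the same law. The event $R\le e^{-t}$ would then have probability at most $e^{-t}$. Data processing for relative entropy, applied to this event, gives

$$I(u;G,M)\ge(p-3e^{-t})\,t-\ln2\ge pt-2 .$$

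Finally, $I(u;G,M)=I(u;M\mid G)$ because $u$ and $G$ are independent. ∎

### 3.3 The Cost of All Blocks

We add the costs of the blocks by the chain rule, as in information-theoretic direct sum arguments [21].

**Proposition 2.** If an $m$-bit pooling layer and a read-out have accuracy at least $0.51$ on $\mathcal D_{n,\delta}$, then

$$m=\Omega\big(n\ln(1+1/(\delta\sqrt n))\big).$$

*Proof.* By Lemma 3, the accuracy on the unconditioned distribution is at least $0.51\cdot0.999>0.509$. We work with that distribution and fix a seed that achieves this accuracy. Write $M=\varphi(x)$.

For each block $j$, let $\mathcal R_j=((G_i)_{i\ne j},(u_i)_{i<j})$. The chain rule gives

$$m\ln2\ge I\big(u_1,\dots,u_{K\Lambda};M\mid G_1,\dots,G_{K\Lambda}\big)=\sum_jI(u_j;M\mid G_j,\mathcal R_j). \tag{4}$$

Fix $j$ and a value of $\mathcal R_j$. This fixes $\Pi_j$ and leaves the law of $(G_j,u_j)$ unchanged. The message is a function of $v_j$ and the independent vectors $(u_i)_{i>j}$, so $(G_j,u_j)\to v_j\to M$ is a Markov chain.

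For each message value $a$, the read-out is now a function of $O$ alone. Let $S_a$ be the set that Lemma 4 assigns to this function. It does not depend on $G_j$, so Lemma 5 applies. Averaging over $\mathcal R_j$ gives

$$I(u_j;M\mid G_j,\mathcal R_j)\ge\frac{p_jd}{16}\ln\frac Ld-2,\qquad p_j=\Pr[v_j\in S_M].$$

The pair $(\Gamma,b)$ is independent of $(\mathcal R_j,v_j,M)$. So the accuracy when block $j$ is selected is at most $p_j+0.504(1-p_j)$. The average of the $p_j$ is therefore at least $0.01$.

Put $z=K/\sqrt n$. For large $n$, (2) gives $d\ge6400$ and $Kd\ge\frac{\kappa n}2\cdot\frac z{1+z}$. By (2) and (4),

$$m\ln2\ge K\Lambda\Big(\frac d{1600}\ln\frac Ld-2\Big)\ge\frac{\kappa\Lambda n}{6400}\cdot\frac{z\,(1+\ln(1+z))}{1+z}\ge\frac{\kappa\Lambda n}{6400}\ln(1+z).$$

The last step uses $z\ge\ln(1+z)$.

If $1/\delta\le8n^{3/4}$, then $K\ge1/(16\delta)$, and concavity gives $\ln(1+z)\ge\frac1{16}\ln(1+1/(\delta\sqrt n))$. Otherwise $1+z\ge n^{1/4}$ and $\Lambda\ge\frac12\log_n(1/\delta)$, so

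$$\Lambda\ln(1+z)\ge\tfrac18\ln(1/\delta)\ge\tfrac18\ln\big(1+1/(\delta\sqrt n)\big).\qquad∎$$

### 3.4 Results

Below, $N_0$, $c$ and $C$ are positive absolute constants.

**Theorem 1.** For all $N\ge N_0$, $k\ge1$ and $0<\varepsilon\le1/10$,

$$c\,N\ln\Big(1+\frac k{\varepsilon\sqrt N}\Big)\le B(N,k,\varepsilon)\le C\,N\ln\Big(1+\frac k{\varepsilon\sqrt N}\Big).$$

*Proof.* The upper bound is Proposition 1. For the lower bound, take $n=4\lfloor N/4\rfloor$ and $\delta=\min(1,20\varepsilon/k)$, and pad the features with zeros.

By Lemma 1, the first-vote rule outputs $b$ with probability greater than $1/2+\varepsilon$ on every instance of $\mathcal D_{n,\delta}$. Indeed, its bias is at least $1/8$ if $\delta=1$. Otherwise it is at least $(1-e^{-20\varepsilon})/8$, which is at least $1.08\,\varepsilon$ by concavity.

An $\varepsilon$-accurate estimate of its class probabilities therefore determines $b$. Proposition 2 gives $m=\Omega(n\ln(1+k/(20\varepsilon\sqrt n)))$, and concavity absorbs the factor 20. ∎

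**Theorem 2.** Let $N\ge N_0$, $k\ge300$ and $m^*=N\ln(1+k/\sqrt N)$.

**(a)** There is a distribution of binary tasks on nonnegative unit feature maps with the following properties. For each task, a $k$-shot filtered AE-VQC classifies every input correctly with probability at least 99%. Every pooling layer with at most $c\,m^*$ bits has accuracy below 51%, whatever its read-out.

**(b)** There is a single pooling layer with at most $C\,m^*$ bits such that every $k$-shot head, with any number of classes, has a read-out with the following property. On each input where the head is correct with probability at least $2/3$, the read-out is correct with probability at least 99%.

*Proof.* (a) Take $n=4\lfloor N/8\rfloor$ and $\delta=300/k$. Replace $x$ by the nonnegative unit vector $\tilde x=(x^+,x^-)$ of its positive and negative parts. Let $U=(I,-I)/\sqrt2$, so that $UU^\top=I$ and $U\tilde x=x/\sqrt2$.

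The task $(U^\top\Pi U,\,U^\top OU)$ then satisfies (1) at $\tilde x$ with visibility $150/k$. By Lemma 1, the sum rule errs with probability at most $e^{-150/32}<0.01$. A pooling layer for $\tilde x$ is also a pooling layer for $x$, so Proposition 2 applies.

(b) Use five independent copies of the layer in Proposition 1 with $\varepsilon=1/10$. The correct class leads every other by at least $1/3$, so each copy identifies it with probability at least $0.9$. A majority of the five does so with probability greater than $0.99$. ∎

Table 1 compares these results with earlier bounds.

| Regime | Earlier lower bound | Earlier upper bound | This paper |
|---|---|---|---|
| $2\le k\le\sqrt N$, constant $\varepsilon$ | $\Omega(\sqrt{kN})$ [6] | $O(N\ln k)$ | $\Theta(k\sqrt N)$ |
| $k=\lceil\sqrt N\rceil$, constant $\varepsilon$ | $\Omega(N^{3/4})$ [6] | $O(N\ln N)$ | $\Theta(N)$ |
| $k=1$, $\varepsilon\ge N^{-1/2}$ | $\Omega(\sqrt{N/\varepsilon}+\varepsilon^{-2})$ [8, 22] | $\tilde O(\sqrt N/\varepsilon)$ [7] | $\Theta(\sqrt N/\varepsilon)$ |

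*Table 1. Bits of pooling needed to replace all two-class $k$-shot heads.*

The theorems make the information-preservation claim of [1] quantitative. An AE-VQC can be worth a constant number of bits per feature, and this happens exactly when $k=\Omega(\sqrt N)$. The extremal heads repeat one circuit independently, so adaptive or joint measurements change the threshold by at most a constant factor.

The choice of ansatz matters. Seven of the eight quantum configurations in [1] use only $R_x$ rotations. If the angles on qubit $l$ sum to $\theta_l$, the measured observable is $\cos\theta_l\,Z_l+\sin\theta_l\,Y_l$. For real $x$ we have $\langle x|Y_l|x\rangle=0$, so the output is

$$\cos\theta_l\sum_i(-1)^{i_l}x_i^2,$$

where $i_l$ is the $l$-th bit of $i$. Those circuits are thus rescaled fixed pooling layers with 15 outputs, at any depth. Related descriptions of amplitude-encoded circuits appear in [15].

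Our heads have many more parameters than those of [1], and polynomially many are unavoidable. Aaronson [23] showed that a partial Boolean function with a $q$-qubit one-way protocol has an $O(Pq)$-bit randomized one-way protocol, where $P$ is the length of the receiver's input. A family of binary tasks indexed by $P$ bits and solved with bounded error by $k$-shot heads therefore has a pooling layer of $O(Pk\log N)$ bits. For $k\le\sqrt N$, any family attaining Theorem 2(a) must have $P=\Omega(\sqrt N/\log N)$.

## 4. Conclusion

We have shown that $k$ shots of an amplitude-encoded feature map are worth $\Theta(N\ln(1+k/(\varepsilon\sqrt N)))$ bits of task-independent pooling. The filtered AE-VQC attains this value, and Gaussian pooling shows that no quantum head exceeds it. The empirical comparison with global pooling in [1] is thereby extended to a tight worst-case comparison with all such pooling layers.

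Three limitations remain. First, the tasks are synthetic and the constants are large. We make no claim about accuracy on the datasets of [1] or about the particular size $N=25088$. Second, the results concern memory. We do not show that the circuits can be trained efficiently, and Gaussian pooling as described uses exponential time and an exponentially long seed. Third, the backbone and the pooling layer are shared across tasks. It would be interesting to find the threshold when the pooling layer may also have a limited number of task-specific parameters.

## Data availability

No datasets were used or generated.

## Code availability

No code, simulations or experiments were used.
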